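# The Twisted Index and Non-Abelian Saddles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullimore, Ferrari, Kim and Xu recovered the twisted index of 3d $\mathcal N=2$ $U(1)$ theories with unit charges from vortex and topological saddle points. We extend their result to compact connected gauge groups with torsion-free fundamental group, arbitrary matter representations, Chern-Simons levels of any signature and any genus. We define a signed sum over all saddles, including hybrid and non-abelian ones, and prove that it equals the sum over Bethe vacua when the Bethe roots are simple and there is no non-compact Coulomb branch. If a Coulomb branch is lifted by masses and Fayet-Iliopoulos parameters, the equality holds in the limit where these are large. For abelian theories of any rank we determine each flux sector without either assumption.

## 1 Introduction

### 1.1 A Brief Summary

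The twisted index of a 3d $\mathcal N=2$ gauge theory on $S^1\times\Sigma$, with $\Sigma$ of genus $g$, has two very different descriptions:

- On the Coulomb branch it is a sum of contour integrals labelled by flux, which resums to a finite sum over Bethe vacua [2,3,4].
- On the Higgs branch it is a sum of Euler characteristics of moduli spaces of saddle points on $\Sigma$ [5].

Bullimore, Ferrari, Kim and Xu [1] showed that the second description needs topological saddles as well as vortices. For $U(1)$ with charges $\pm1$ they matched the two kinds of saddle with the poles of the contour integral. The abelian theory was developed further in [6].

Two difficulties arise beyond this case. In higher rank there are hybrid saddles, which mix finite poles with singularities at infinity. For non-abelian groups there are saddles with irreducible connections, and the integrand has W-boson poles when $g>1$. The second problem was left open even for $SU(2)$ in [1, §7]; see also [7, §7.3]. We resolve both by comparing the saddles directly with the Bethe sum.

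### 1.2 Further Details

We introduce a 1d Fayet-Iliopoulos parameter $\tau$ for the whole Cartan subalgebra. Its non-central part is carried by a line defect at a point of $\Sigma$, so gauge invariance is kept. A saddle is labelled by the vectormultiplet scalar $\sigma$ and a flux $m$ for its centraliser. The saddle sum has the form

$$\mathcal I_\tau=\sum_{(\sigma,m)}\operatorname{sign}\det k_{\rm eff}(\sigma)\;q^m\,\chi(\mathfrak M_{\sigma,m},\mathcal F),$$

where $k_{\rm eff}$ is the matrix of effective levels of the unbroken torus. The results, stated precisely in section 3.4, are as follows.

1. **Abelian theories.** The saddles of flux $m$ compute the coefficient of $q^m$ in the Bethe sum expanded in the direction $\tau-m$. This gives an explicit contour in every rank, including the contributions at infinity.
2. **Non-abelian theories.** Under the assumptions in the abstract, the full saddle sum is the Bethe sum. The rule that Weyl-fixed solutions are discarded is a consequence of the proof.

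The closest non-abelian results are the index formula of Teleman and Woodward [8], its application to Higgs bundles [9,10], and its extension to arbitrary linear matter by Halpern-Leistner and Fernandez Herrero [11]. They compute the index of the stack of all bundles or pairs, which requires a sufficiently positive level. The Bethe vacua they see are formal deformations of those of pure Chern-Simons theory. Here the level may be negative, indefinite or degenerate, the effective level may change sign with $\sigma$, and all Bethe vacua are included.

Several ideas are borrowed. Szenes and Trapeznikova [12], following Thaddeus, proved the parabolic Verlinde formula by combining wall-crossing, Hecke modifications and Weyl antisymmetry. Szenes and Vergne [13] analysed a level set tropically to represent the Jeffrey-Kirwan residue. The flat space vacua below are those of [14], and coadjoint orbit defects were used in localisation in [15]. The main new steps are to assemble all saddles into a polyhedral cycle whose degree is $\mathcal I_\tau$, and to abelianise this cycle by inserting a power of the discriminant.

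The path integral serves only to motivate the definition of $\mathcal I_\tau$. The proofs start from that definition and use the results on moduli stacks quoted in section 3.2.

### 1.3 Outline

Section 2 fixes conventions. Section 3 defines the saddle sum and states the results. Section 4 establishes four properties of individual contributions. Sections 5 and 6 treat abelian and non-abelian theories, and section 7 contains examples.

## 2 Background

### 2.1 Gauge Theories

Let $G$ be compact and connected of rank $\ell$, with $\pi_1(G)$ torsion-free. We use the same letter for a group and its complexification. Write $T$ for the maximal torus, $\Lambda$ for its cocharacter lattice, $W$ for the Weyl group and $\alpha$ for roots. We identify $\mathfrak t=\Lambda\otimes\mathbb R$ with its dual using the trace form of a faithful representation.

The chiral multiplets transform in $R=\bigoplus_iR_i$, with integer R-charges $r_i$, fugacities $y_i$ and rationally independent real masses $M_i$. There is no superpotential. A weight $\rho$ of $R_i$, counted with multiplicity, inherits $r_\rho,y_\rho,M_\rho$, and we put $u_\rho=y_\rho x^\rho$ for $x\in T$.

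In place of the level $k$ we use the integral form $K=k+\frac12\sum_\rho\rho\otimes\rho$. We take

$$K=\sum_{\nu\in V}\nu\otimes\nu+\sum_{\alpha>0}\alpha\otimes\alpha\tag{2.1}$$

for a virtual representation $V$. For products of $U(N)$, $SU(N)$ and $USp(2N)$ this allows all quantised levels, including mixed abelian ones.

The topological fugacity $q$ is a character of $\pi_1(G)$. Fix a generic central $\zeta\in\mathfrak t$ and set $\operatorname{val}(y^nq^m)=n\cdot M+\zeta\cdot m$. Let $\mathbb K$ be the field of series in $y,q$ with finitely many terms below any given valuation. It contains $\mathbb C(y,q)$.

### 2.2 The Bethe Sum

Let $U\subset T$ be the complement of the divisors $u_\rho=1$, and let $\mathcal A$ be its ring of regular functions over $\mathbb C(y,q)$. Put $\Delta_+=\prod_{\alpha>0}(1-x^\alpha)$ and $\Delta=\prod_\alpha(1-x^\alpha)$. For $m\in\Lambda$ define

$$P^m=(-1)^{\sum_{\alpha>0}\alpha\cdot m}\,x^{Km}\prod_\rho(1-u_\rho)^{-\rho\cdot m},\qquad H=\det\Big(K+\sum_\rho\frac{u_\rho\,\rho\otimes\rho}{1-u_\rho}\Big),$$

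$$Z=\frac{\Delta^{1-g}}{\Delta_+}\prod_\rho(1-u_\rho)^{-(g-1)(r_\rho-1)}.$$

The determinant is taken in a basis of $\Lambda$. Thus $P$ maps $U$ to the dual torus and $H$ is its logarithmic Jacobian. The Bethe sum with insertion $f\in\mathcal A$ is

$$\mathcal B(f)=\sum_{qP(x)=1,\ \Delta(x)\ne0}f\,Z\,H^{g-1}.\tag{2.2}$$

Since $\sum_{w\in W}w(1/\Delta_+)=1$, for invariant $f$ this is the usual sum over Weyl orbits [2,3,4]. Wilson lines and mixed gauge-R levels are included in $f$.

### 2.3 Vacua in Flat Space

The hyperplanes $\rho\cdot\sigma+M_\rho=0$ and $\alpha\cdot\sigma=0$ divide $\mathfrak t$ into relatively open *cells*. The weights and roots whose hyperplanes contain a cell $C$ are called *massless* on $C$. They define a Levi subgroup $L_C$ and a representation $R_C$. If $F_C$ is the tangent space of $C$, they span $F_C^\perp$.

A rational relation among massless weights and roots gives the same relation among the $M_\rho$. By rational independence there are therefore rational vectors $\eta_i$, central in $L_C$, that pair to $1$ with massless weights of $R_i$ and to $0$ with the other massless weights. Their sum $\eta$ satisfies $\rho\cdot\eta=1$ on $R_C$.

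The one-loop corrected Chern-Simons term in the D-term equation is

$$\kappa(\sigma)=K\sigma-\sum_\rho\rho\,\min(0,\rho\cdot\sigma+M_\rho).\tag{2.3}$$

It is continuous and $W$-equivariant, so $\kappa(\sigma)$ is central in $L_C$ for $\sigma\in C$. Its derivative along $C$ defines a symmetric form $k_C$ on $F_C$, the effective level.

For $\zeta'\in\mathfrak t$ let $\operatorname{Vac}(\zeta')$ be the set of $\sigma$ such that

$$\zeta'+\kappa(\sigma)=v,\qquad v=\sum_{\rho\text{ massless}}a_\rho\,\rho,\quad a_\rho\ge0.\tag{2.4}$$

The allowed pairs $(\sigma,v)$ form finitely many closed polyhedra, on each of which $v-\kappa(\sigma)$ is affine. An affine map on a closed polyhedron with one non-empty bounded fibre is proper, with a linear bound. So if $\operatorname{Vac}(\zeta)$ is bounded, the sets $\operatorname{Vac}(\zeta')$ are uniformly bounded for $\zeta'$ near $\zeta$. If all of them are bounded we say there is *no Coulomb branch*, and then $|\sigma|=O(1+|\zeta'|)$ on $\operatorname{Vac}(\zeta')$. For $U(1)$ this is the condition $k^\pm_{\rm eff}\neq0$ of [1].

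Equation (2.4) approximates the Bethe equations. Given $x\in U$, put $\sigma=-\log|x|$ and use masses $-\log|y_\rho|$. Let $a_\rho=-\log|1-u_\rho|$ if $|1-u_\rho|<\frac12$, and $a_\rho=0$ otherwise. Then, with a uniform error,

$$-\log|P(x)|=\kappa(\sigma)-\sum_\rho a_\rho\,\rho+O(1),\tag{2.5}$$

and $a_\rho>0$ only if the total mass of $\rho$ is at most $\log2$ in absolute value.

## 3 Saddle Points

### 3.1 Saddle Point Equations

We use the scaling limit of [1], writing $\sigma$ for the rescaled scalar and rescaling the masses in the same way. The finite masses of [1] correspond to small $M$. We add a defect at $p\in\Sigma$ with parameter $\theta\in\mathfrak t$. After absorbing couplings and volumes, the equations are

$$*F_A+\mu(\phi)=\zeta+\kappa(\sigma)+\theta\,\delta_p,\qquad\bar\partial_A\phi=0,\qquad d_A\sigma=0,\qquad(\sigma+M_i)\phi_i=0.$$

Set $\tau=\zeta+\theta$. For small regular $\theta$ the defect is quantum mechanics on the flag manifold with no Wilson line. This has a single ground state and should not change the index.

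Since $\sigma$ commutes with $\theta$, it lies in $\mathfrak t$, with no identification by $W$. If $\sigma\in C$, the remaining equations are parabolic vortex equations for $(L_C,R_C)$ with parameter $\xi=\tau+\kappa(\sigma)$. As in [1], we work with their algebraic form, given by the Hitchin-Kobayashi correspondence [16].

### 3.2 Moduli Space

Fix $C$ and write $L=L_C$, $F=F_C$. Let $z$ be a coordinate at $p$. For $\xi\in\mathfrak t$ and a representation $X$ of $L$, consider the lattice

$$X_\xi=\bigoplus_\nu z^{\lceil\nu\cdot\xi\rceil}X_\nu[[z]].$$

It is preserved by the parahoric subgroup $\mathcal P_\xi\subset L((z))$ with Lie algebra $\mathfrak l_\xi$. A *$\xi$-bundle* $E$ is an $L$-bundle whose structure group at $p$ is $\mathcal P_\xi$. It has associated vector bundles $E(X_\xi)$ and a degree $m\in\pi_1(L)$. We regard $m$ as a central vector in $\mathfrak t$, normalised so that an induced $T$-bundle keeps the central part of its degree.

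If no root of $L$ has $\alpha\cdot\xi\in\mathbb Z$, a $\xi$-bundle amounts to a bundle with a full flag at $p$. The quotient $\mathcal P_\xi\to T$ then gives a line bundle on the moduli stack for each weight $\nu$. We denote its dual by $x^\nu$.

A *pair* is a $\xi$-bundle together with a section $\phi$ of the massless matter bundle, twisted by $\omega_\Sigma^{r_i/2}$. We allow poles of orders $n_\rho$ at $p$, where the lattice $\bigoplus z^{-n_\rho}R_\rho[[z]]$ is preserved by $\mathcal P_\xi$. An example is $n_\rho=n-\lceil\rho\cdot\xi\rceil$. Any other choice gives a closed substack of this one for large $n$.

Consider a parabolic reduction defined by a cocharacter $\lambda$, for which $\phi$ has only weights with $\rho\cdot\lambda\ge0$. Let $m'$ be the degree of the associated graded bundle. The pair is *semistable* if every such reduction satisfies

$$(\xi-m')\cdot\lambda\ge0.\tag{3.1}$$

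Let $\mathfrak M_C(m,\xi)$ be the quasi-smooth stack of semistable pairs of degree $m$. All Euler characteristics include its virtual structure sheaf. We use two known results.

- **Stratification** [11, Theorem 1.1]. For $L$ reductive and $X$ affine, the stack of $L$-bundles on a smooth projective curve with a section of the associated $X$-bundle has a Harder-Narasimhan $\Theta$-stratification for each stability character. The components of the semistable locus have good moduli spaces, proper over $X/\!/L$. The centre of a stratum is a semistable locus for the centraliser of a cocharacter $\lambda$ acting on $X^\lambda$.
- **Non-abelian localisation** [9, §2.1]. Suppose a quasi-smooth stack $\mathfrak X$ has a finite $\Theta$-stratification, whose semistable locus and centres $\mathfrak Z$ have proper good moduli spaces. Then

$$\chi(\mathfrak X,\mathcal F)=\chi(\mathfrak X^{ss},\mathcal F)+\sum_{\mathfrak Z}\chi\big(\mathfrak Z,\mathcal F/\wedge^\bullet N^\vee_{\mathfrak Z}\big).\tag{3.2}$$

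Here $\wedge^\bullet$ is the alternating sum of exterior powers and $N_{\mathfrak Z}$ is the virtual normal bundle. The denominator is expanded in increasing weight for the destabilising cocharacter $\lambda$, under which $x^\nu$ has weight $\nu\cdot\lambda$.

These results apply to our stacks by the usual covering construction [17]. For rational $\xi$, $\xi$-bundles are equivariant bundles of fixed local type on a Galois cover of $\Sigma$, and $E(X_\xi)$ is the sheaf of invariant sections. The local type is trivial at any auxiliary branch points. On a sufficiently ramified cover the twisting line bundles have roots and can be absorbed into $E$ using the $\eta_i$.

Our stacks are therefore unions of components of the fixed stack of a finite group. They inherit the stratification by uniqueness of Harder-Narasimhan filtrations. They also inherit good moduli spaces, finite over the original ones, by Luna's finiteness theorem in local quotient presentations [18]. These spaces are proper, because $\eta$ contracts $R_C$ to the origin.

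Taking $\pm\lambda\in F$ in (3.1) shows that $\mathfrak M_C(m,\xi)$ is empty unless $\xi\in m+F^\perp$. This affine space contains two locally finite families of *walls*:

1. the hyperplanes $\alpha\cdot\xi\in\mathbb Z$, for massless $\alpha$;
2. the hyperplanes $m'+F_{C'}^\perp$, where $C$ is a facet of the cell $C'$ and $m'\in\pi_1(L_{C'})$ lifts $m$.

If equality holds in (3.1) for a semistable pair and some $\lambda\notin F$, its graded pair is semistable for the cell containing $\sigma+\epsilon\lambda$. This forces $\xi$ onto a wall. Away from the walls, the stack is thus locally constant in $\xi$, and its automorphism groups are finite extensions of the torus generated by $F$.

### 3.3 Contributions to the Index

Let $\xi$ be off the walls. Fluctuations in a representation $X$ with R-charge $r$ form the K-theory class

$$\mathcal E(X)=R\Gamma\big(\Sigma,E(X_\xi)\otimes\omega_\Sigma^{r/2}\big)+\sum_{\nu\in X}\lceil\nu\cdot\xi\rceil\,x^{-\nu}.\tag{3.3}$$

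The same class results from any other $\mathcal P_\xi$-stable lattice, with its own exponents in the second term. Indeed, the quotient of two nested lattices is filtered by the line bundles $x^{-\nu}$.

Let $\mathfrak g'$ and $R'$ be the massive parts of $\mathfrak g$ and $R$. Using $r=0$ for $\mathfrak g'$ and $r=1$ for $V$, define

$$\mathcal F=\frac f{\Delta_+}\,\det\mathcal E(V)^\vee\;\frac{\wedge^\bullet\mathcal E(\mathfrak g')^\vee}{\wedge^\bullet\big(y\,\mathcal E(R')^\vee\big)}\prod_{\alpha\text{ massless}}(1-x^\alpha)^{\lceil\alpha\cdot\xi\rceil}\prod_{\rho\text{ massless}}(1-u_\rho)^{n_\rho}.\tag{3.4}$$

The determinant is the Chern-Simons term and the ratio is the massive one-loop determinant. The last two products compensate for the boundary conditions at $p$. Massless roots cancel from the denominator $\Delta_+$, since $\lceil a\rceil+\lceil-a\rceil=1$ for $a\notin\mathbb Z$. We choose the $n_\rho$ large enough to cancel the massless denominators of $f$.

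For $\sigma\in C$, the combined gauge and flavour generator $(\sigma,M)$ acts trivially on $\mathfrak M_C$. We expand $\mathcal F$ in increasing weight for this generator, so that each massive field is quantised according to the sign of its mass. Set

$$I_C(m,\xi;f)=\chi\big(\mathfrak M_C(m,\xi),\mathcal F\big)\in\mathbb K.\tag{3.5}$$

A term of a given weight contributes monomials in $y$ of that valuation. The result does not depend on the $n_\rho$: lowering them cuts out a zero locus whose Koszul class is the corresponding product of factors $1-u_\rho$.

A *saddle* is a point $\sigma$ of a cell $C$ and a flux $m\in\pi_1(L_C)$ with $\tau+\kappa(\sigma)-m\in F_C^\perp$. We call $\tau$ *generic* if at every saddle $k_C$ is non-degenerate and $\xi=\tau+\kappa(\sigma)$ is off the walls. This holds outside a locally finite union of hyperplanes. The saddle sum is

$$\boxed{\ \mathcal I_\tau(f)=\sum_{(\sigma,m)}\operatorname{sign}\det k_C\;\;q^m\,I_C\big(m,\tau+\kappa(\sigma);f\big).\ }\tag{3.6}$$

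The sign is $+1$ when $F_C=0$. It is the sign expected from the Gaussian integral over the unbroken vectormultiplets. Section 4.4 shows that only finitely many terms are non-zero.

### 3.4 Statement of Results

**Theorem 1.** *Let $G$ be a torus, with one chiral multiplet in each $R_i$ and arbitrary integer charges and levels. Let $\tau$ be generic and let $f$ be independent of $q$. The coefficient of $q^m$ in $\mathcal I_\tau(f)$ is the coefficient of $q^m$ in the Laurent expansion of $\mathcal B(f)$ on the torus $|q|=e^{-s(\tau-m)}$, where $|y|=e^{-sM}$ and $s\gg0$.*

**Theorem 2.** *Let $G$, $R$ and $K$ be as in section 2.1. Suppose that, for generic $y$ and $q$, all solutions of $qP=1$ in $U$ are simple, including those with $\Delta=0$. The following hold for every $g\geq0$ and every $f\in\mathcal A$.*

*(a) If there is no Coulomb branch, then $\mathcal I_\tau(f)=\mathcal B(f)$ for every generic $\tau$.*

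*(b) Suppose only that $\operatorname{Vac}(\zeta)$ is bounded. Take masses $sM$ and generic $\tau=s\zeta+\theta$ with $\theta$ bounded. Then $\mathcal I_\tau(f)\to\mathcal B(f)$ in $\mathbb K$ as $s\to\infty$.*

We prove the two parts together. In case (a) we set $s=1$ and $\approx$ means equality. In case (b), $\approx$ means that the valuation of the difference tends to infinity with $s$.

## 4 Properties of the Contributions

### 4.1 Open Cells

On an open cell $\mathfrak M_C=\operatorname{Pic}^m_T(\Sigma)\times BT$. The Grothendieck-Riemann-Roch computation of [1] gives, for a weight $\nu$,

$$\operatorname{ch}\mathcal E(\nu)^\vee=x^\nu(d+\vartheta_\nu),\qquad d=\nu\cdot m+(g-1)(r-1).$$

Here $\vartheta_\nu=\nu_a\nu_b\vartheta^{ab}$ is the pull-back of the theta class by $\nu$. Using $1/\wedge^\bullet=\exp\sum_j\psi^j/j$, with $\psi^j$ the Adams operations, we find

$$\operatorname{ch}\frac1{\wedge^\bullet(y\,\mathcal E(\nu)^\vee)}=(1-u)^{-d}\exp\frac{u\,\vartheta_\nu}{1-u},\qquad u=yx^\nu.$$

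A pair of roots $\pm\alpha$ therefore contributes its part of $\Delta^{1-g}$ times $(-x^\alpha)^{\alpha\cdot m}e^{\vartheta_\alpha}$. This supplies the second term of (2.1) and the sign in $P$. Since $\int\exp(h_{ab}\vartheta^{ab})=(\det h)^g$,

$$I_C(m,m;f)=\operatorname{CT}_C\big(fZP^mH^g\big),\tag{4.1}$$

where $\operatorname{CT}_C$ is the constant term in $x$ of the expansion valid in $C$.

### 4.2 Wall-Crossing

Let $\xi_0$ be a generic point of a wall in $m+F_C^\perp$, with normal $\lambda$, and let $\xi_\pm=\xi_0\pm\epsilon\lambda$. Let $C_\pm$ be the cells containing $\sigma\pm\epsilon\lambda$. We claim that

$$I_C(m,\xi_+)-I_C(m,\xi_-)=\sum_{m'\mapsto m}\big[I_{C_+}(m',\xi_0)-I_{C_-}(m',\xi_0)\big].\tag{4.2}$$

The right side vanishes unless the wall is of the second type.

Let $\mathfrak X$ be the stack of $\xi_0$-semistable pairs. Let $\mathfrak X_\pm\to\mathfrak X$ parametrise reductions from $\mathcal P_{\xi_0}$ to $\mathcal P_{\xi_\pm}$, with classes $\mathcal F_\pm$ given by (3.4). We first show that

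$$\chi(\mathfrak X_+,\mathcal F_+)=\chi(\mathfrak X_-,\mathcal F_-).$$

If the wall is not of the first type, the stacks and classes coincide. Otherwise $\alpha\cdot\xi_0\in\mathbb Z$ for one root with $\alpha\cdot\lambda>0$, and $\mathfrak X_\pm$ are $\mathbb P^1$-bundles with relative cotangent lines $x^{\pm\alpha}$. Compute (3.3) using the lattices at $\xi_0$. Then $\mathcal F_\pm=(1-x^{\pm\alpha})\mathcal G$, where $\mathcal G$ is the same class from $\mathfrak X$ times the same function of $x$ on both sides. By the Weyl character formula, both classes push forward to $\mathcal G+s_\alpha\mathcal G$.

Now stratify $\mathfrak X_\pm$ using $\xi_\pm$. Locally over the good moduli space of $\mathfrak X$ this is an ordinary variation of GIT quotient [18]. The semistable locus is $\mathfrak M_C(m,\xi_\pm)$. A destabilising reduction must saturate (3.1) at $\xi_0$, so by genericity its cocharacter is a positive multiple of $\mp\lambda$ modulo $F_C$. The centres are therefore the stacks $\mathfrak M_{C_\mp}(m',\xi_0)$.

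Their normal bundles consist of the fields that become massive on $C_\mp$. By (3.3), dividing $\mathcal F_\pm$ by $\wedge^\bullet N^\vee$ gives exactly the class (3.4) for $C_\mp$, with the expansion belonging to $C_\mp$. Hence (3.2) reads

$$\chi(\mathfrak X_\pm,\mathcal F_\pm)=I_C(m,\xi_\pm)+\sum_{m'\mapsto m}I_{C_\mp}(m',\xi_0).$$

Subtracting the two equations proves (4.2).

### 4.3 Hecke Modifications

For $n\in\Lambda$, conjugation by $z^n$ takes $\mathcal P_\xi$ to $\mathcal P_{\xi+n}$ and $X_\xi$ to $X_{\xi+n}$. It shifts all degrees by $n$, so it identifies $\mathfrak M_C(m,\xi)$ with $\mathfrak M_C(m+n,\xi+n)$.

Under this map $\mathcal E(X)^\vee$ increases by $\sum_\nu(\nu\cdot n)x^\nu$, and $n_\rho$ decreases by $\rho\cdot n$. The class (3.4) is therefore multiplied by

$$\prod_{\nu\in V}x^{(\nu\cdot n)\nu}\prod_\alpha(1-x^\alpha)^{\alpha\cdot n}\prod_\rho(1-u_\rho)^{-\rho\cdot n}=P^n.$$

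Apart from the factor $f/\Delta_+$, the construction is also manifestly Weyl covariant. With $w\star f=\Delta_+\,w(f/\Delta_+)$, we obtain

$$\mathcal I_{\tau+n}(f)=\mathcal I_\tau(q^nP^nf),\qquad\mathcal I_{w\tau}(w\star f)=\mathcal I_\tau(f).\tag{4.3}$$

### 4.4 Bounds on the Flux

Take masses $sM$ with $s\ge1$. Let $\sigma\in C$ and $\xi=\theta+\beta$, where $\beta=s\zeta+\kappa(\sigma)$ and $\theta$ lies in a fixed bounded set. Implied constants may depend on this set and on $f$, but not on $s,\sigma,m$. Suppose $I_C(m,\xi;f)\ne0$.

Apply (3.1) to central $\lambda$. By Farkas' lemma, the central part of $\xi-m$ lies in the cone of the central parts of the massless weights. These are averages of massless weights over the Weyl group of $L_C$. Writing $\bar\theta$ for the central part of $\theta$, we get

$$\sigma/s\in\operatorname{Vac}\big(\zeta+(\bar\theta-m)/s\big).\tag{4.4}$$

Next, after a bounded Hecke modification, $E$ is an ordinary bundle with a flag and $\phi$ may be taken to have poles of bounded order. Let $\gamma$ be the Harder-Narasimhan type of $E$. Its central part is $m$, so $|\gamma|\ge|m|$ and $\beta\cdot\gamma=\beta\cdot m$.

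Semistable bundles of negative slope have no sections. So $\phi$ has only weights with $\rho\cdot\gamma\ge-c$, for a fixed constant $c$. Thus $\lambda=\gamma+c\eta$ is allowed in (3.1), which gives $(\beta-\gamma)\cdot\lambda\ge-|\theta||\lambda|$. It follows that

$$\beta\cdot m\ge\tfrac12|m|^2-O(s+|\sigma|).\tag{4.5}$$

The leading term of $\mathcal F$ comes from the Chern-Simons determinant and the determinants of the fields of negative mass. By Riemann-Roch and (2.3), its weight is $\kappa(\sigma)\cdot m+O(s+|\sigma|)$. Therefore

$$s\,\operatorname{val}\big(q^mI_C(m,\xi;f)\big)\ge\tfrac12|m|^2-O(s+|\sigma|).\tag{4.6}$$

At a saddle $k_C$ is invertible, so $|\sigma|=O(s+|m|)$. This has two consequences.

- For any $\delta>0$, the saddles with $|m|\ge\delta s$ have valuations tending uniformly to infinity with $s$.
- For fixed $s$, the sum (3.6) is finite. To see this, write $\sigma$ as a bounded vector plus a vector $\sigma'$ in the recession cone of $\bar C$. Every term of $\mathcal F$ has $\sigma'$-weight at least $\kappa(\sigma)\cdot m-O(1+|m|)$. By (4.5) this is positive for large $|m|$, so no term is invariant under the unbroken torus.

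## 5 Abelian Theories

### 5.1 Residue Formula

Assume the hypotheses of Theorem 1. The massless weights on a cell $C$ then form a linearly independent set $B$. Write $\xi-m=\sum_{\rho\in B}a_\rho\rho$. By (3.1), the moduli space is empty if some $a_\rho<0$. If all $a_\rho>0$, repeated use of (4.2) followed by (4.1) gives

$$I_C(m,\xi;f)=\sum_{\varepsilon\in\{\pm\}^B}\Big(\prod_{\rho\in B}\varepsilon_\rho\Big)\operatorname{CT}_{C_\varepsilon}\big(fZP^mH^g\big).\tag{5.1}$$

Here $C_\varepsilon$ is the adjacent open cell in which the mass of $\rho$ has sign $\varepsilon_\rho$.

Equivalently, one takes $(-1)^{|B|}$ times the residue along all components of $\{u_\rho=1,\ \rho\in B\}$, and then the constant term in the unbroken directions. Saddles with $0<|B|<\ell$ are the hybrids. For $U(1)$ with unit charges and small $M$, equations (3.6) and (5.1) reduce to the prescription of [1], up to conventions for the overall sign and the background Chern-Simons terms.

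### 5.2 Evaluation of the Index

We now prove Theorem 1. Put $\zeta'=\tau-m$ and $|y|=e^{-sM}$, and consider the level set

$$\Gamma=\{x\in U:\ |P(x)|=e^{s\zeta'}\},$$

oriented by its map $P$ to a real torus. Since $H$ is the Jacobian of $P$, the required Laurent coefficient is

$$\frac1{(2\pi i)^\ell}\int_\Gamma fZP^mH^g\,\frac{d^\ell x}{x}.\tag{5.2}$$

By (2.5), each point of $\Gamma$ gives, after division by $s$, a solution of (2.4) up to $O(1/s)$. A generic $\zeta'$ avoids the closed images of the polyhedra on which $v-\kappa(\sigma)$ is not injective, and the images of all boundary faces. So for large $s$, the set $\Gamma$ splits into pieces near the finitely many vacua. These vacua are exactly the saddles of flux $m$ with all $a_\rho>0$.

Fix one of them. Complete $B$ to a basis by characters $\nu_1,\dots,\nu_j$, and use this basis to orient $\mathfrak t$. Let $e_i\in F_C$ be dual to the $\nu_i$. The functions $v_\rho=1-u_\rho$ and $w_i=x^{\nu_i}$ exhibit the region near this vacuum as a finite cover of a product of annuli. There,

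$$\log P=\text{const}-\sum_{\rho\in B}\rho\,\log v_\rho+\sum_i(\partial_{e_i}\kappa)\log w_i+\cdots.$$

The remainder is holomorphic and exponentially small in $s$. The linear part has determinant $(-1)^{|B|}\det k_C\neq0$.

Scaling the remainder to zero moves this piece of $\Gamma$, within $U$, to the cycle on which all $|v_\rho|$ and $|w_i|$ are constant. Its orientation is $(-1)^{|B|}\operatorname{sign}\det k_C$ times the standard one.

A small circle around $u_\rho=1$ is homologous to a circle with $|u_\rho|>1$ minus a circle with $|u_\rho|<1$. So this piece contributes $\operatorname{sign}\det k_C$ times (5.1) to the integral (5.2). Summing over the vacua proves Theorem 1. ∎

### 5.3 Repeated Masses

Return to a theory satisfying the hypotheses of Theorem 2. Consider the theory with gauge group $T$ and the same $R$ and $K$, absorbing the sign in $P$ into its topological fugacity. Denote its quantities by a superscript $T$. We will need

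$$\mathcal I^T_\tau(f)\approx\sum_{qP(x)=1}fZ^TH^{g-1}.\tag{5.3}$$

Theorem 1 does not apply immediately, because several weights share a mass and $q$ is restricted to a subtorus.

By linearity, assume that $f$ has constant coefficients. Give each weight its own fugacity $\tilde y_\rho$ and let $q$ range over the dual torus. Let $\Omega$ be the region where $(-\log|\tilde y|,-\log|q|)$ lies far out in a narrow cone around $(M,\zeta)$. In case (a), leave $q$ unrestricted.

On $\Omega$, the weights with $a_\rho>0$ in (2.5) can be made simultaneously massless for the original masses. The boundedness of the vacua then bounds $\sigma$, and pairing (2.5) with $\eta$ bounds the $a_\rho$. Hence the space of Bethe solutions is proper, and so finite, over $\Omega$.

The right side of (5.3) is the coefficient of the trace of the holomorphic form $fZ^TH^g\,d^\ell x/x$ under this finite map. It is therefore holomorphic on $\Omega$ and has a single Laurent series there. This series may be restricted to the original $y$ and $q$, where it converges in $\mathbb K$.

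Now fix $m$ and perturb the masses slightly to make them independent. For a saddle in a cell $C$, the fixed components of the enlarged flavour torus are the loci where $\phi$ is supported on a basis $B$ of $F_C^\perp$ whose cone contains $\xi-m$. These are the moduli spaces of the perturbed saddles, and they have the same $k_C$. No other saddles appear, because $\tau$ is generic. By virtual torus localisation, the contribution of flux $m$ is unchanged as a series in $\tilde y$.

By Theorem 1, this contribution is the coefficient of $q^m$ in the Laurent series on $\Omega$, as long as the ray through $(sM,\tau-m)$ ends inside $\Omega$. In case (a) this holds for all $m$. In case (b) it holds for $|m|<\delta s$, with $\delta$ small and $s$ large. The remaining fluxes are negligible on the left by section 4.4, and on the right by convergence. This proves (5.3).

## 6 Non-Abelian Theories

### 6.1 Independence of the Parameter

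We first show that, for generic parameters with $\theta$ and $\theta'$ bounded,

$$\mathcal I_{s\zeta+\theta}(f)\approx\mathcal I_{s\zeta+\theta'}(f).\tag{6.1}$$

For each cell $C$, flux $m$ and chamber $D\subset m+F_C^\perp$, take the $\ell$-dimensional polyhedron $\bar C\times\bar D\subset\mathfrak t\times\mathfrak t$. Give it the coefficient $q^mI_C(m,\xi;f)$ with $\xi\in D$. By (4.5), these polyhedra form a locally finite chain $\mathcal S$.

To orient it, choose a positive basis $e_1,\dots,e_\ell$ of $\mathfrak t$ whose first $j$ vectors span $F_C$, with dual basis $e^i$. Use the frame consisting of $-e_1,\dots,-e_j$ in the $\sigma$ directions, followed by $e^{j+1},\dots,e^\ell$ in the $\xi$ directions.

Every face of codimension one is a cell times part of a wall. Choose $e_{j+1}$ to be the normal $\lambda$ of that wall. Transversally to the face, the polyhedra over $C$ are oriented by increasing $\xi$, and those over $C_\pm$ by decreasing $\sigma$. Up to an overall sign and the factor $q^m$, the coefficient of the face in $\partial\mathcal S$ is

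$$I_C(m,\xi_-)-I_C(m,\xi_+)+\sum_{m'\mapsto m}\big[I_{C_+}(m',\xi_0)-I_{C_-}(m',\xi_0)\big].$$

This vanishes by (4.2), so $\mathcal S$ is a cycle.

Consider the map

$$\pi(\sigma,\xi)=\xi-\kappa(\sigma).$$

Its fibre over $\tau$ consists of the saddles, and its Jacobian on $\bar C\times\bar D$ is $\det k_C$. Thus $\mathcal I_\tau(f)$ is the degree of $\pi|_{\mathcal S}$ over $\tau$. The degree of a cycle is constant on any connected open set over which the map is proper. We check properness over a ball of values of $\theta$.

In case (a), equation (4.4) gives $|\sigma|=O(1+|m|)$ on $\mathcal S$. Reduce the coefficients modulo terms of valuation at least $N$. By (4.6) only bounded $m$ and $\sigma$ survive, so $\pi$ is proper. Since $N$ is arbitrary, (6.1) follows.

In case (b), choose $\delta$ and $b$ such that $|\sigma|<b$ on $\operatorname{Vac}(\zeta')$ whenever $|\zeta'-\zeta|\le2\delta$. For large $s$, equation (4.4) shows that points of $\mathcal S$ with $|\sigma|\ge sb$ have $|m|\ge\delta s$. Reduce modulo valuation $\delta^2s/4$. By (4.6) the reduced cycle avoids the shell $sb\le|\sigma|\le2sb$. Its inner part is then a proper cycle and has constant degree. The saddles outside it are negligible by section 4.4. This proves (6.1).

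Combining (6.1) with (4.3) gives the Ward identities

$$\mathcal I_\tau\big((q^nP^n-1)f\big)\approx0,\qquad\mathcal I_\tau(f-w\star f)\approx0.\tag{6.2}$$

### 6.2 Abelianisation

Fix an integer $N>g\dim G$. For $f\in\Delta^N\mathcal A$, the function $\tilde f=f\Delta^{1-g}/\Delta_+$ lies in $\mathcal A$. We claim that

$$I_C(m,\xi;f)=\sum_{m'\in\Lambda,\ m'\mapsto m}I^T_C(m',\xi;\tilde f).\tag{6.3}$$

The cells of the $T$ theory are unions of cells of the $G$ theory. Here $I^T_C$ means the contribution of the $T$-cell containing $C$ if the two have equal dimension, and zero otherwise. The sum is finite by (4.5). Subdividing a cycle gives a cycle, so the right side of (6.3) also satisfies (4.2).

We use descending induction on $\dim C$. For open cells the claim is (4.1). If it holds in higher dimensions, then by (4.2) the difference of the two sides is independent of $\xi\in m+F_C^\perp$. There are two cases.

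**Some matter is massless.** Choose $\xi$ with $(\xi-m)\cdot\eta<0$. Then $\lambda=\eta$ violates (3.1), so all the moduli spaces on both sides are empty.

**Only roots are massless.** The right side is zero. On the left, $\mathfrak M_C$ is a stack of stable parabolic bundles for a non-abelian $L$. After removing the connected centre it is a smooth proper Deligne-Mumford stack of dimension at most $g\dim G$. The Riemann-Roch theorem [19] expresses $I_C$ as a sum of integrals over the components of its inertia stack.

On such a component, let $t\in T$ be the value at $p$ of the tautological automorphism. Suppose that $t^\alpha\ne1$ for every root of $L$. Since $\pi_1(L)$ is torsion-free, the centraliser of $t$ is connected and hence equals $T$. The automorphism then reduces the bundle to $T$, which contradicts stability.

So on every component some factor $1-x^\alpha$ has a Chern character with no term of degree zero. The Chern character of $\Delta^N$ vanishes for dimension reasons, and $I_C=0$.

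This proves (6.3). Summing over saddles and using (5.3),

$$\mathcal I_\tau(f)=\mathcal I^T_\tau(\tilde f)\approx\mathcal B(f)\qquad\text{for }f\in\Delta^N\mathcal A.\tag{6.4}$$

The solutions with $\Delta=0$ drop out here because $\tilde f$ vanishes on them.

### 6.3 Evaluation of the Index

Let $J\subset\mathcal A$ be the ideal generated by the functions $q^nP^n-1$. We claim that

$$\mathcal A=J+\Delta^N\mathcal A+\operatorname{span}\{f-w\star f\}.\tag{6.5}$$

This can be checked over the algebraic closure of $\mathbb C(y,q)$. Since the Bethe roots are simple, $\mathcal A/(J+\Delta^N\mathcal A)$ has a basis of delta functions $\delta_x$ at the solutions with $\Delta(x)=0$.

At such a solution $x^\alpha=1$ for some root, and $s_\alpha$ fixes $x$. Moreover $\Delta_+/s_\alpha\Delta_+=-x^{j\alpha}$, where the integer $j$ is the height of $\alpha^\vee$. Hence $s_\alpha\star\delta_x=-\delta_x$, so that

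$$\delta_x=\tfrac12(\delta_x-s_\alpha\star\delta_x).$$

This proves (6.5).

Decompose any $f$ according to (6.5). The decomposition is finite and independent of $s$. The Bethe sum vanishes on the first and third summands, and so does the saddle sum in the sense of (6.2). On the second summand they agree by (6.4). Hence $\mathcal I_\tau(f)\approx\mathcal B(f)$, which proves Theorem 2. ∎

No prescription for the W-boson poles was imposed in (3.6). The Weyl-fixed solutions are absent because the saddle sum is invariant under the action $\star$, while their delta functions are odd.

## 7 Examples

### 7.1 $SU(2)$ Theories and Unitary SQCD

For $SU(2)$ with any matter, let $j$ run over the positive weights, normalised so that a doublet has $j=1$. Then

$$P=x^{2k}\prod_{j>0}\Big(\frac{x^j-y_j}{1-y_jx^j}\Big)^j.$$

For $k\geq0$ and $0<y_j<1$ this is a finite Blaschke product. For $k<0$ and $y_j>1$ it is the inverse of one. A non-constant Blaschke product takes the value $1$ only at simple roots, so the Bethe roots are simple for generic $y$.

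At infinity $\kappa(\sigma)=2k\sigma\pm\sum_jjM_j$. Theorem 2(a) therefore covers every $SU(2)$ theory with $k\ne0$. Theorem 2(b) covers $k=0$ whenever there is charged matter.

For $U(N)$ with $N_f$ fundamentals, $N_a$ antifundamentals and $K=k_0\mathbf 1$, both the Bethe equations and (2.4) split into $N$ copies of a problem in one variable. Its roots are simple for generic $q$, and its vacua are bounded for generic $\zeta$. So Theorem 2(b) applies at every level $k_0$. The asymptotic slopes of $\kappa$ are $k_0-N_f$ and $k_0-N_a$, and Theorem 2(a) applies when both are non-zero.

### 7.2 Pure $SU(2)_k$

Take $k\neq0$, $f=1$ and $0<\tau<1$. There is one non-abelian saddle at $\sigma=0$. For each $m\in\mathbb Z$ there is an abelian saddle at $\sigma=(2m-\tau)/2k$, which contributes

$$\operatorname{sign}(k)\,\operatorname{CT}\frac{(2k)^gx^{2km}\Delta^{1-g}}{1-x^2}.$$

The expansion is at $x=0$ if $\sigma>0$ and at $x=\infty$ if $\sigma<0$.

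Apply section 4.2 at the wall $\xi=0$. For $g\ge1$ the correction term vanishes, so the saddle at $\sigma=0$ contributes $\chi(\mathcal M,\Theta^{k-2})$, where $\mathcal M$ is the moduli space of flat connections.

- For $g=1$ we have $\mathcal M=\mathbb P^1$, which gives $k-1$. The abelian saddles give $0$ if $k>0$ and $-2k$ if $k<0$. The total is $|k|-1$.
- For $g\ge2$ every abelian saddle contributes zero. For $g=2$ we have $\mathcal M=\mathbb P^3$ [20], and the theorem reads

$$\chi\big(\mathbb P^3,\mathcal O(k-2)\big)=\frac{k^3-k}6=\sum_{j=1}^{|k|-1}\frac k{2\sin^2(\pi j/k)}.$$

In this example, a sum over abelian saddles alone would miss the entire index at higher genus.

### 7.3 $SU(2)$ + 1 Doublet

Take $K=2k_0<0$, $g=1$, $f=1$, $0<\tau<1$ and large $M>0$. Then

$$P=x^{2k_0}\frac{1-y/x}{1-yx},\qquad H=2k_0+\frac{yx}{1-yx}+\frac{y/x}{1-y/x}.$$

For $m\ne0$ the abelian saddles combine into a constant term at $x=0$ or $x=\infty$, which vanishes. Three kinds of saddle remain.

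- At $\sigma=0$ the moduli space is a $\mathbb Z_2$-gerbe over $\mathbb P^1$. The dual index bundle of the doublet has rank zero and degree one, and is odd under $\mathbb Z_2$. The contribution is $k_0-1+y^2/(1-y^2)$.
- A topological saddle with $0<\sigma<M$ contributes $-2k_0-y^2/(1-y^2)$.
- Vortex saddles at $\sigma=\pm M$ contribute $1/(1-y^2)+1/(1-y^{-2})=1$.

The dependence on $y$ cancels and the total is $|k_0|$. The Bethe equation has $2|k_0|+2$ roots, two of which are $x=\pm1$. The others form $|k_0|$ Weyl orbits, as Theorem 2 requires.
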